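\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\bE{\mathbf E}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\ta{\tilde a}

\title{Lower large deviations for Hamiltonicity: counting Hamiltonian graphs with linearly many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential rate of the probability that the random graph $G(n,c/n)$ is Hamiltonian, for every $c>0$. We also find the number of Hamiltonian graphs with $n$ vertices and $dn/2$ edges up to a factor $e^{o(n)}$, for every $d>2$. The rate is explicit. It agrees with the first moment bound precisely when $c\le1/2$, where it has a phase transition of third order. The main tool is a sprinkling that is adapted to the configuration. In the lower bound it joins paths into a Hamilton cycle, and in the upper bound it stops the propagation of forced edges.
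\end{abstract}

\maketitle

\section{Introduction}
Large deviation theory for sparse random structures is well developed for functionals that are bounded and local. For the random graph $G(n,c/n)$, all of these are covered by the large deviation principle of Bordenave and Caputo \cite{BC}. Much less is known about global properties that a single misplaced edge can destroy. Hamiltonicity is the classical example.

Let $H(n,m)$ be the number of Hamiltonian graphs on $\{1,\dots,n\}$ with $m$ edges. By \cite{KSz,Bol}, almost all graphs are Hamiltonian once $m$ is slightly larger than $\frac12n\log n$. Bollob\'as, Fenner and Frieze \cite{BFF} showed that almost all graphs of minimum degree at least two are Hamiltonian once $m$ is slightly larger than $\frac16n\log n$. This determines $H(n,m)$ asymptotically in that range. For $m=O(n)$ the reduction to degrees fails. Vertices of degree two force edges, forced edges exclude other edges, and the exclusions create new forced edges. To our knowledge, the exponential order of $H(n,m)/\binom{\binom n2}{m}$ has remained undetermined in this regime. The problem is the extreme lower tail of the number of vertices missed by a longest cycle.

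For geometric functionals of Poisson processes, Hirsch and Willhalm \cite{HW}, building on \cite{HJT}, treat lower tails by sprinkling. They locate the few places where a configuration is pathological and modify it exactly there. The cost is negligible on the exponential scale, and the modified configuration can be analyzed by local methods. We carry this idea over to Hamiltonicity and obtain the following.
\begin{enumerate}
\item For every $c>0$, we compute $\lim_n n^{-1}\log\P(G(n,c/n)\text{ is Hamiltonian})$.
\item For every $d>2$, we compute $\log H(n,m)$ up to $o(n)$ when $m\sim dn/2$.
\item We exhibit a phase transition at $c=1/2$, which corresponds to average degree $5/2$.
\end{enumerate}
Sprinkling enters both bounds. For the lower bound, it suffices to produce graphs covered by $o(n)$ paths, because the ends can be joined at subexponential cost. For the upper bound, we follow the propagation of forced edges for a bounded number of rounds. We then add one edge at each vertex where it is still active. This gives an exact fixed point, and fixed points can be counted.

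Section \ref{s:model} introduces the model, states the results and compares them with earlier work. Section \ref{s:ex} evaluates the formulas in examples. Sections \ref{s:low} and \ref{s:up} prove the lower and the upper bound.

\section{Model}\label{s:model}
Throughout, $c>0$ is fixed and $p:=c/n$. A \emph{$2$-factor} is a spanning subgraph with all degrees equal to two. We write whp for ``with probability tending to one'', and set
$$f_2(u):=e^u-1-u,\qquad f_3(u):=f_2(u)-u^2/2 .$$

\subsection{Independent edges}
For $b>0$, let $a$ be the positive root of
\begin{equation}\label{quad}
a^2(e^b-1)+a(e^b-1-2b)=b^2,
\end{equation}
and put $\lambda:=a/(a+b)$ and $\rho:=\lambda a^2e^b/2$.

\begin{lemma}[The parameters]\label{l:par}
We have $\rho<1/2$. The map $b\mapsto b+\rho$ is an increasing bijection from $(0,\infty)$ to $(1/2,\infty)$, and $a\to1$ as $b\to0$.
\end{lemma}

For $c>1/2$, we choose $b$ so that $b+\rho=c$. For $c\le1/2$, we set $b:=0$, $a:=\sqrt{2c}$, $\lambda:=1$ and $\rho:=c$. In both cases,
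\begin{equation}\label{fix}
\lambda(a+b)=a,\qquad \lambda\big(a(e^b-1)+f_2(b)\big)=b,\qquad \lambda a^2e^b/2=\rho,\qquad b+\rho=c.
\end{equation}
Define
$$\Psi(c):=\log\frac c\lambda-b-\frac{a^2+2ab}{2c},\qquad d(c):=c+\frac{a^2+2ab}{c}.$$

\begin{theorem}[Probability of Hamiltonicity]\label{t:p}
For every $c>0$,
$$\lim_{n\to\infty}\frac1n\log\P\big(G(n,c/n)\text{ is Hamiltonian}\big)=\Psi(c).$$
The probability of containing a $2$-factor has the same rate.
\end{theorem}

\subsection{Fixed number of edges}
The function $d(c)$ is continuous, equals $c+2$ for $c\le1/2$ and is at least $c$. Hence, it takes every value in $(2,\infty)$.

\begin{theorem}[Number of Hamiltonian graphs]\label{t:m}
Let $d=d(c)$ and $m=(d/2+o(1))n$. Then,
$$\log H(n,m)=m\log(n/c)+\big(\Psi(c)+c/2\big)n+o(n).$$
\end{theorem}

Since $H(n,m)p^m(1-p)^{\binom n2-m}$ is the probability that $G(n,p)$ is Hamiltonian and has $m$ edges, both theorems follow at once from Propositions \ref{p:low} and \ref{p:up} below.

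\subsection{Forced and forbidden edges}\label{s:lab}
Every edge $uv$ gives two arcs $(u,v)$ and $(v,u)$. For sets of arcs $P,Q$, let
\begin{align*}
\mathsf N(Q)&:=\{(v,u)\colon \text{at most one arc $(w,v)$ with $w\ne u$ is outside }Q\},\\
\mathsf R(P)&:=\{(v,u)\colon \text{at least two arcs $(w,v)$ with $w\ne u$ are in }P\}.
\end{align*}
Informally, $v$ \emph{needs} the edge $vu$ in the first case and \emph{refuses} it in the second. Starting from $Q_0:=\emptyset$, define the increasing sequences $P_k:=\mathsf N(Q_{k-1})$ and $Q_k:=\mathsf R(P_k)$. By induction,
\begin{equation}\label{sound}
\text{every $2$-factor contains all edges with an arc in $P_k$ and no edge with an arc in $Q_k$.}
\end{equation}

A \emph{stable labeling} is a pair of disjoint sets with $P=\mathsf N(Q)$ and $Q=\mathsf R(P)$, such that every vertex has at most two incoming arcs in $P$ and at least two outside $Q$. By monotonicity, $P_k\subseteq P$ and $Q_k\subseteq Q$. We label the arcs in $P$ by $+$, those in $Q$ by $-$, and all others by $0$.

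A vertex has \emph{type} $(i,j,l)$ if it has $i$, $j$ and $l$ incoming arcs labeled $+$, $0$ and $-$. Thus, $i\le2\le i+j$. If $i',j'$ are these counts among the arcs $(w,v)$ with $w\ne u$, then the label of $(v,u)$ is
\begin{equation}\label{rule}
+\ \text{ if } i'+j'=1,\qquad -\ \text{ if } i'=2,\qquad 0\ \text{ if } i'\le1\text{ and }i'+j'\ge2.
\end{equation}
No edge carries both $+$ and $-$. An edge with a label $+$ is \emph{forced}. A vertex is \emph{saturated} if $i=2$, \emph{tight} if $i+j=2$, and in the \emph{core} if it is neither.

\subsection{Outline}
Our results and methods relate to the literature as follows.
\begin{enumerate}
\item \emph{Long cycles.} Cycles of linear length in $G(n,c/n)$ were found in \cite{AKS}. For large $c$, a law of large numbers and a central limit theorem for the longest cycle are proved in \cite{AF,AEKP}. These describe typical graphs, whereas our event is exponentially rare. Above the Hamiltonicity threshold, the probability of the complementary event is determined in \cite{AK}.
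\item \emph{Planted models.} The value $1/2$ is known as the threshold for almost exact recovery of a planted $2$-factor \cite{SZ,GSXY}. The case $c\le1/2$ of Theorem \ref{t:p} is close to that result. Our main contribution is the case $c>1/2$, where the first moment is not sharp.
\item \emph{Propagation.} The sets $P_k,Q_k$ are the analog for $2$-factors of the leaf removal of Karp and Sipser \cite{KaS}. The formula for $\Psi$ has the shape suggested by the non-rigorous cavity method for large deviations \cite{Riv}. Counting stable labelings does not suffice to prove it. Every Hamilton cycle defines one, so their expected number is at least the first moment. We remove these spurious labelings by resampling forbidden edges.
\item \emph{The core.} To match the core, we use the recursion for weighted matchings on trees, following Aldous \cite{Ald} and the treatment of maximum matchings in \cite{BLS,Sal}. Its analysis uses the minimum principle for maps with negative Schwarzian derivative \cite{Sin}.
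\end{enumerate}

\section{Examples}\label{s:ex}
\subsection{Few edges}
For $c\le1/2$, we have $\Psi(c)=\log c-1$. This is the rate of the expected number of Hamilton cycles. For $2<d\le5/2$, Theorem \ref{t:m} becomes
$$\log H(n,m)=m\log n+\Big(\frac d2-2-\frac{d-2}2\log(d-2)\Big)n+o(n).$$

\subsection{The phase transition}
Let $c>1/2$ and $h(a,b):=1+a+a^2/2-(1+a+b)e^{-b}$. By \eqref{fix}, $\Psi(c)=\log h(a,b)-(a^2+2ab)/(2c)$, and this expression is stationary in $(a,b)$. Therefore,
$$\Psi'(c)=\frac{a^2+2ab}{2c^2}=\frac1c-\frac{\lambda(af_2(b)+2f_3(b))}{2c^2}.$$
In particular, $\Psi(c)<\log c-1$ for all $c>1/2$. As $b\to0$, equation \eqref{quad} gives $a=1-b^2/3+O(b^3)$ and $c=1/2+b+O(b^2)$. Hence,
$$\Psi(c)=\log c-1-\big(\tfrac13+o(1)\big)(c-\tfrac12)^3\qquad\text{as }c\downarrow\tfrac12.$$

\subsection{A numerical value}
For $b=1$, we get $a\approx0.849$, $c\approx1.450$, $d\approx3.119$ and $\Psi(c)\approx-0.684$. The first moment bound is $\log c-1\approx-0.628$.

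\section{Proof of Theorems \ref{t:p} and \ref{t:m} (lower bound)}\label{s:low}
\begin{proposition}\label{p:low}
If $m=(d(c)/2+o(1))n$, then $G(n,p)$ is Hamiltonian and has $m$ edges with probability at least $e^{n\Psi(c)-o(n)}$.
\end{proposition}

We construct a random graph with a planted labeling and compare its law with that of $G(n,p)$. A \emph{path cover} is a family of vertex-disjoint paths, possibly trivial, that contains all vertices. The first lemma shows that a small path cover is enough.

\begin{lemma}[Sprinkling joins the paths]\label{l:join}
Let $d>2$, let $m_0$ and $m$ both be $(d/2+o(1))n$, and let $k=o(n)$. Then,
$$\P(G(n,m)\text{ is Hamiltonian})\ge e^{-o(n)}\,\P(G(n,m_0)\text{ has a cover by at most $k$ paths}).$$
\end{lemma}

To define the planted graph, put $(\zeta_+,\zeta_0,\zeta_-):=(a,b,\rho)$ and, with $0^0=1$,
$$\pi(i,j,l):=\frac\lambda c\,\frac{a^ib^j\rho^le^{-\rho}}{i!\,j!\,l!},\qquad i\le2\le i+j.$$
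By \eqref{fix}, $\pi$ is a probability distribution. Give a vertex of type $(i,j,l)$ a half-edge for each incoming label, and assign its outgoing label by \eqref{rule}.

The first three identities in \eqref{fix} say that the three cases in \eqref{rule} have total weights $\zeta_+$, $\zeta_0$ and $\zeta_-$. Hence, under $\pi$, the mean number of half-edges with incoming label $\sigma$ and outgoing label $\sigma'$ is
$$e_{\sigma\sigma'}=c^{-1}\zeta_\sigma\zeta_{\sigma'}\one\big\{\{\sigma,\sigma'\}\ne\{+,-\}\big\}.$$
This matrix is symmetric, and its entries sum to $(c^2+a^2+2ab)/c=d(c)$. Given $(\sigma,\sigma')$, the law of the other incoming labels at the vertex depends only on $\sigma'$. The number of labels $-$ among them is Poisson with mean $\rho$.

Assign each type $t$ to $\lfloor n\pi(t)\rfloor$ vertices, uniformly at random, and leave the other vertices isolated. Discard as few half-edges as necessary, and pair those of kind $(\sigma,\sigma')$ uniformly with those of kind $(\sigma',\sigma)$. Finally, erase loops and multiple edges. We call the resulting labeled graph $G^*$.

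Since $\pi$ has Poisson tails, whp only $(\log n)^{O(1)}$ vertices are affected by the rounding, discarding and erasing. In particular, $G^*$ has $(d(c)/2+o(1))n$ edges whp. As usual for configuration models, $G^*$ converges locally in probability to the multi-type Galton--Watson tree described in the previous paragraph. Therefore, whp every family of vertex-disjoint cycles in $G^*$ has $o(n)$ members.

\begin{lemma}[Cost of planting]\label{l:cost}
Outside an event of probability $o(1)$, the probability that $G^*$ equals a given graph $G$ with given labels is at most $e^{-n\Psi(c)+o(n)}\P(G(n,p)=G)$.
\end{lemma}

\begin{lemma}[The graph nearly determines its labels]\label{l:det}
For every $\delta>0$ there is $k$ such that whp the planted labels differ from those given by $(P_k,Q_k)$ on at most $\delta n$ arcs.
\end{lemma}

\begin{lemma}[The planted graph has a small path cover]\label{l:core}
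Whp, $G^*$ has a cover by $o(n)$ paths.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:low}]
Apply Lemma \ref{l:det} with $\delta\to0$ slowly. On the resulting event, each graph occurs with at most $e^{o(n)}$ labelings. Summing the bound of Lemma \ref{l:cost} and using Lemma \ref{l:core}, we see that, with probability at least $e^{n\Psi(c)-o(n)}$, the graph $G(n,p)$ has $(d(c)/2+o(1))n$ edges and a cover by $o(n)$ paths. By the pigeonhole principle, we may fix the number $m_0$ of edges. The probabilities that $G(n,p)$ has $m_0$ or $m$ edges differ by a factor $e^{o(n)}$. Lemma \ref{l:join} concludes the proof.
\end{proof}

We now prove the lemmas. We begin with an inequality that is used in both bounds.

\begin{lemma}[Subcriticality]\label{l:ineq}
If $x,u>0$ and $\lambda=u/(x(e^u-1)+f_2(u))$, then $\lambda^2x(x+u)e^u<1$.
\end{lemma}
\begin{proof}
The inequality of arithmetic and geometric means gives $\sqrt{x(x+u)}\le x\cosh(u/6)+\frac u2e^{-u/6}$. Comparing power series, $u\cosh(u/6)<2\sinh(u/2)$. By Jensen's inequality, $f_2(u)=u^2\int_0^1(1-t)e^{ut}\,dt\ge\frac{u^2}2e^{u/3}$. Hence, $ue^{u/2}\sqrt{x(x+u)}<x(e^u-1)+f_2(u)$.
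\end{proof}

\begin{proof}[Proof of Lemma \ref{l:par}]
Equation \eqref{quad} is the second identity in \eqref{fix}. So Lemma \ref{l:ineq} gives $2\rho=\lambda^2a(a+b)e^b<1$.

Put $s:=a+b$ and $y:=ae^b$. Then \eqref{quad} reads $(a+1)y=s^2+a$. Evaluating the quadratic at $1$ and $1-b$ shows that $1-b<a<1$. Thus, $s,y\ge1$. Moreover, $a\to1$ and $\rho\to1/2$ as $b\to0$. For $L:=(\log y)'$, differentiation in $b$ yields
$$L\,\big((2a+1)y-2as-a\big)=2s(1-a)+a(y-1).$$
The bracket on the left is $a$ times the derivative of the quadratic at its positive root, so it is positive. It is also at most $2(s^2+a)\le4s^2$. Hence, $2sL\ge1-a$. Since $2\rho e^{2b}=y^3/s$ has logarithmic derivative $3L-(1-a+aL)/s\ge0$, we obtain $\rho'\ge-2\rho>-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:join}]
Delete $o(n)$ uniformly random edges from $G(n,m_0)$ so that at most $m-k$ remain. A path cover has fewer than $n$ edges and $d>2$. Therefore, with probability $e^{-o(n)}$, no edge of a given cover is deleted.

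Now add uniformly random edges one at a time. When there are $i\ge2$ paths, choose an end of each. If two of these ends are adjacent, we merge the two paths at no cost. Otherwise, the next edge joins two of them with probability at least $i(i-1)/n^2$. One more edge closes the cycle with probability at least $n^{-2}$. At most $k$ edges are used, and the procedure succeeds with probability at least $k!(k-1)!\,n^{-2k}=e^{-o(n)}$. Adding further random edges gives $G(n,m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cost}]
The exceptional vertices and half-edges can be specified in $e^{o(n)}$ ways. Given these, a labeled graph determines the types and arises from at most $\prod_vi_v!j_v!l_v!$ pairings. The number of type assignments is $\exp(-n\sum\pi\log\pi+o(n))$. The number of pairings is $\exp(\frac n2\sum e_{\sigma\sigma'}(\log(ne_{\sigma\sigma'})-1)+o(n))$. Moreover, $\P(G(n,p)=G)=p^{e(G)}e^{-cn/2+o(n)}$, where $e(G)=\frac n2\sum e_{\sigma\sigma'}+(\log n)^{O(1)}$. So the claim holds with $\Psi(c)$ replaced by
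$$-\sum_{i,j,l}\pi(i,j,l)\log\big(\pi(i,j,l)\,i!j!l!\big)+\frac12\sum_{\sigma,\sigma'}e_{\sigma\sigma'}\big(\log(\zeta_\sigma\zeta_{\sigma'})-1\big)-\frac c2 .$$
The first sum contributes $\log(c/\lambda)+\rho-\sum e_{\sigma\sigma'}\log\zeta_\sigma$. By symmetry of $e$, the terms containing $\log\zeta$ cancel. What remains is $\log(c/\lambda)+\rho-d(c)/2-c/2=\Psi(c)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:det}]
On the limit tree, the planted labeling $(P,Q)$ is stable, so $P_k\subseteq P$ and $Q_k\subseteq Q$. An arc $(v,u)$ labeled $+$ belongs to $P_k$ once all other arcs into $v$ labeled $-$ belong to $Q_{k-1}$. Their number is Poisson with mean $\rho$, and each of them relies on exactly two arcs labeled $+$. These dependencies form a Galton--Watson tree with mean offspring $2\rho\le1$, which is almost surely finite. Hence, $P_k\uparrow P$ and $Q_k\uparrow Q$. Local convergence gives the claim.
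\end{proof}

\begin{proof}[Proof of Lemma \ref{l:core}]
Apart from the exceptional vertices, a vertex outside the core has exactly two forced edges. A core vertex of type $(i,j,l)$ has $i$ forced edges, and we give it the \emph{demand} $\kappa:=2-i$. Let $C$ be the graph on the core formed by the edges with both labels $0$.

It suffices to find a subgraph of $C$ with degrees at most $\kappa$ and total shortfall $o(n)$. Together with the forced edges, it has maximum degree two and $n-o(n)$ edges. It therefore consists of $o(n)$ paths and $o(n)$ cycles. If $b=0$, the core is empty, so let $b>0$.

\emph{Step 1: the limit of $C$.} The graph $C$ is a configuration model. We describe its local limit by the unnormalized expectation $\bE$ under which the root has demand $1$ and degree $j\ge2$ with weight $\lambda ab^j/j!$, and demand $2$ and degree $j\ge3$ with weight $\lambda b^j/j!$. By \eqref{fix}, $\bE[\deg]=b^2$.

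Close each edge independently with probability $x$. Let $\varphi(x)$ be the probability that a vertex reached along an edge has fewer than $\kappa$ further open edges. Let $M(x)$ be the $\bE$-mean of the minimum of $\kappa$ and the number of open edges at the root. Summing the series gives
$$\varphi(x)=\frac\lambda b\big((1+a+b-bx)e^{bx}-1-a-b\big),\qquad\varphi'(x)=\lambda(a+b-bx)e^{bx}.$$
Also, $\varphi(0)=0$, $\varphi(1)=1$, $M(0)=\bE\kappa$, $M(1)=0$ and $M'=-b^2\varphi$. We claim that
\begin{equation}\label{delta}
\Delta(x):=M(x)+M(1-\varphi(x))-b^2(1-x)\varphi(x)-M(0)\ge0\qquad\text{on }[0,1].
\end{equation}
Indeed, $\Delta(0)=\Delta(1)=0$ and $\Delta'(x)=b^2\varphi'(x)(x-\psi(x))$, where $\psi(x):=1-\varphi(1-\varphi(x))$.

Since $\log\varphi'$ is strictly concave, the Schwarzian derivative $(\log\varphi')''-\frac12((\log\varphi')')^2$ is negative. This property is preserved under composition, so it holds for $\psi$. Thus, every critical point of $\psi'$ is a strict local maximum. Further, $\psi$ fixes $0$ and $1$, and $\psi'(0)=\psi'(1)=\varphi'(0)\varphi'(1)=2\rho<1$. Hence, $x-\psi(x)$ is first positive and then negative. This proves \eqref{delta}.

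\emph{Step 2: a fractional subgraph of the tree.} Give the edges independent weights $W_{uv}$, uniform on $[1-\e,1]$. Put $X^0_{vu}:=0$, and let $X^{t+1}_{vu}$ be the $\kappa(v)$-th largest of the numbers $(W_{vw}-X^t_{wv})_+$ with $w\ne u$. The update reverses order. So the even iterates increase to a limit $X$, the odd iterates decrease to a limit $Y$, and each limit is the update of the other. Define
$$x_{uv}:=\tfrac12\one\{W_{uv}>X_{uv}+Y_{vu}\}+\tfrac12\one\{W_{uv}>Y_{uv}+X_{vu}\}.$$
Ties have probability zero. At a vertex $v$, the first indicator selects the positive ones among the $\kappa(v)$ largest values of $W_{uv}-X_{uv}$. The second does the same for $Y$. Therefore, $\sum_ux_{uv}\le\kappa(v)$.

Let $V_X$ and $V_Y$ be the sums of the selected values at the root $o$. With independent copies $W,X,Y$, we have $\bE V_X=b^2\E[(W-X)\one\{W>X+Y\}]$, and likewise for $V_Y$. Since $W\le1$,
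$$\bE\sum_ux_{uo}=b^2\P(W>X+Y)\ge\bE V_X+\bE V_Y-b^2\E(W-X-Y)_+ .$$
On the right, replace all weights by $1$ and replace $Y$ by the update of $X$ with unit weights. This changes the value by $O(\e)$. Put $q_t:=\P(X\ge1-t)$. After the replacement, $\P(Y<t)=\varphi(q_t)$ for almost every $t\in(0,1)$. Writing each of the three terms as an integral over levels $t$, the right-hand side becomes
$$\int_0^1\Big(M(q_t)+M(1-\varphi(q_t))-b^2(1-q_t)\varphi(q_t)\Big)dt .$$
By \eqref{delta}, we conclude that $\bE\sum_ux_{uo}\ge\bE\kappa-O(\e)$.

\emph{Step 3: return to $C$.} Replace $X,Y$ by $X^{2t},X^{2t+1}$ in the definition of $x$. This is a local rule, and it converges almost surely to $x$ as $t\to\infty$. Apply it to $C$ with $t$ large, and set $x$ to zero on the edges at vertices whose demand is exceeded. By local convergence, whp this gives values in $\{0,\frac12,1\}$ that respect the demands and have total shortfall $O(\e n)$.

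Consider the graph of edges with value $\frac12$. Delete one edge from each nontrivial component in which all degrees are even. There are $o(n)$ such components, since each contains a cycle. The rest splits into trails such that each vertex of odd degree is the end of exactly one trail and there are no other ends. Round the values along each trail alternately to $1$ and $0$, starting with $1$. The total does not decrease. The sum at a vertex changes only if it was a half-integer, and then by $\frac12$, so the demands are still respected. Letting $\e\to0$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{t:p} and \ref{t:m} (upper bound)}\label{s:up}
Let $\A$ be the event that $G(n,p)$ has a $2$-factor.

\begin{proposition}\label{p:up}
We have $\P(\A)\le e^{n\Psi(c)+o(n)}$.
\end{proposition}

The complete graph has at most $n!$ two-factors. So $\P(\A)\le n!p^n$, which settles the case $c\le1/2$. From now on, $c>1/2$. In this section, $a,b,\lambda,\rho$ are variables. At the end, they will turn out to satisfy \eqref{fix}.

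Let $S_k$ be the set of vertices with two incoming arcs in $P_k$. Let $T_k$ be the set of vertices with exactly two incoming arcs outside $Q_{k-1}$. On $\A$, it follows from \eqref{sound} that both sequences increase. Moreover, $P_k$ consists of the arcs leaving vertices of $T_k$ along their two edges just mentioned, and $Q_k$ consists of the arcs leaving vertices of $S_k$ along all but their two edges with incoming arcs in $P_k$. Put
$$r_k:=p|S_k|,\qquad r_k^+:=p|S_k\cap T_{k+1}|.$$
The first lemma is what excludes the spurious labelings.

\begin{lemma}[Resampling forbidden edges]\label{l:res}
Fix $k\ge1$ and $\delta>0$. Conditioned on $\A$, whp
$$r_k\le1/2+\delta\qquad\text{and}\qquad|r_k^+-r_ke^{r_k-c}|\le\delta.$$
\end{lemma}

In a stable labeling, we split the vertices into six classes according to $(i,j)$. We denote $p$ times their sizes as follows:
$$\begin{array}{c|cccccc}
(i,j)&(2,0)&(2,\ge1)&(1,1)&(0,2)&(1,\ge2)&(0,\ge3)\\\hline
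\text{size}&\rho_+&\rho_0&\tau_1&\tau_0&\gamma_1&\gamma_0
\end{array}$$
We call this vector $\mathbf x$ the \emph{profile}, and put $\rho:=\rho_++\rho_0$ and $b:=c-\rho$.

By \eqref{rule}, each vertex of class $\rho_+$ meets two edges with labels $(+,+)$, and each vertex of class $\tau_1$ meets one. In the remaining forced edges, the arc labeled $+$ leads from class $\tau_1$ (once per vertex) or $\tau_0$ (twice) to class $\rho_0$ (twice) or $\gamma_1$ (once). We therefore set
\begin{equation}\label{AB}
A:=2\rho_++\tau_1,\qquad B:=\tau_1+2\tau_0=2\rho_0+\gamma_1 .
\end{equation}
Let $\K_\delta$ be the compact set of nonnegative vectors $\mathbf x$ with sum $c$ that satisfy the equality in \eqref{AB} as well as
$$\rho\le1/2+\delta,\qquad|\rho_+-\rho e^{-b}|\le(1+c)\delta.$$

\begin{lemma}[Sprinkling stops the propagation]\label{l:stop}
Let $Z_\delta$ be the number of stable labelings of $G(n,p)$ with profile in $\K_\delta$. For small $\delta>0$ and large $n$,
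$$\P(\A)\le e^{O(\delta\log(1/\delta))n}\,\E Z_\delta .$$
\end{lemma}

To count stable labelings, define
\begin{align*}
\Sigma(\mathbf x):={}&c\log c-\sum_{x\in\mathbf x}x\log x-(\rho+\tau_0)\log2+\frac A2(\log A-1)+B(\log B-1)\\
&-\rho_+b+\rho_0\log(1-e^{-b})-\frac{b^2}2+\sup_{u>0}\Big(\gamma_1\log f_2(u)+\gamma_0\log f_3(u)-\frac{u^2}2\Big),
\end{align*}
where the sum runs over the six coordinates. On $\K_0$, we have $b\ge c-1/2>0$ and
\begin{equation}\label{corepos}
b\le B+\gamma_1+\gamma_0\le1-e^{-b}+2(\gamma_1+\gamma_0).
\end{equation}
So $\gamma_1+\gamma_0$ is bounded away from zero, and $\Sigma$ is continuous on $\K_\delta$ for small $\delta$.

\begin{lemma}[Expected number of stable labelings]\label{l:count}
For small $\delta$, we have $\E Z_\delta\le\exp(\frac nc\max_{\K_\delta}\Sigma+o(n))$.
\end{lemma}

\begin{lemma}[The variational problem]\label{l:var}
We have $\max_{\K_0}\Sigma=c\Psi(c)$.
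\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:up}]
Combine Lemmas \ref{l:stop} and \ref{l:count}, and let $\delta\to0$. The compact sets $\K_\delta$ decrease to $\K_0$, so $\max_{\K_\delta}\Sigma\to\max_{\K_0}\Sigma$. Now apply Lemma \ref{l:var}.
\end{proof}

It remains to prove the four lemmas.

\begin{proof}[Proof of Lemma \ref{l:res}]
By \cite[Theorems 1.2 and 1.8]{BC}, the empirical neighborhood distribution of $G(n,p)$ satisfies a large deviation principle at speed $n$. Its rate function has compact level sets and is finite only at measures supported on trees. By Proposition \ref{p:low}, $\P(\A)\ge e^{-O(n)}$. Consequently, conditioned on $\A$, the ball of any fixed radius around a uniform vertex is whp a tree, and its size is tight.

Let $r_k^\circ$ be $p$ times the number of vertices of degree two in $S_k$, and let $r_0:=0$. Pass to a subsequence along which $(r_k,r_k^+,r_k^\circ)_{k\ge1}$ converges in law under $\P(\,\cdot\mid\A)$. We claim that, almost surely in the limit,
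\begin{equation}\label{ident}
r_{k+1}=r_1e^{2r_k},\qquad r_k=r_k^\circ e^{c},\qquad r_k^+=r_k^\circ e^{r_k}.
\end{equation}
These identities imply the lemma. The last two give $r_k^+=r_ke^{r_k-c}$. By the first, $r_k$ increases to the smallest solution of $xe^{-2x}=r_1$, and this solution is at most $1/2$.

We prove the first identity. Let $G\in\A$ and $v\in S_{k+1}$. The two arcs of $P_{k+1}$ into $v$ come from vertices $z_1,z_2\in T_{k+1}$. Let $W_i$ be the set of vertices $w$ with $(w,z_i)\in Q_k$, and delete all edges between $z_i$ and $W_i$, for $i=1,2$. By \eqref{sound}, the resulting graph $G'$ still belongs to $\A$. In $G'$, the vertices $z_1,z_2$ have degree two, so $v\in S_1(G')$.

Fix a large radius and a large $L$. Call $(G',v,W_1,W_2)$ \emph{regular} if the balls of this radius in $G'$ around $v$ and around the points of $W_1$ and $W_2$ are disjoint trees with at most $L$ vertices each. On a tree, membership of an arc in $P_k$ or $Q_k$ depends only on the branch behind it, up to a bounded depth. Hence, deletion is a bijection from the pairs $(G,v)$ with regular image to the regular tuples with
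$$G'\in\A,\qquad v\in S_1(G'),\qquad W_1,W_2\subseteq S_k(G').$$
Its inverse adds the edges back. If $|W_1|+|W_2|=j$, then $\P(G)=(p/(1-p))^j\P(G')$. Each of the statistics $r_\ell,r_\ell^+,r_\ell^\circ$ with $\ell$ small compared to the radius changes by $O(1/n)$.

For fixed $j$, the first paragraph shows that non-regular tuples have negligible weight on both sides as $n\to\infty$ and then $L\to\infty$. Let $r_{k+1}^{(j)}$ be the part of $r_{k+1}$ coming from vertices with $|W_1|+|W_2|=j$. For any bounded Lipschitz function $g$ of finitely many of the statistics, we obtain
$$\E\big[g\,r_{k+1}^{(j)}\mid\A\big]=\E\Big[g\,r_1\sum_{j_1+j_2=j}\frac{r_k^{j_1}r_k^{j_2}}{j_1!\,j_2!}\Bigm|\A\Big]+o(1).$$
By tightness, we may sum over $j$. Thus, in the limit, $\E[g\,(r_{k+1}-r_1e^{2r_k})]=0$ for all such $g$. This is the first identity.

For the other two, take $v\in S_k$ and delete all its edges other than the two with incoming arcs in $P_k$. Again by \eqref{sound}, the graph stays in $\A$. For regular tuples, $v$ becomes a vertex of degree two in $S_k(G')$. Conversely, joining such a vertex to $j$ arbitrary vertices has total weight $c^j/j!+o(1)$. The result lies in $T_{k+1}$ exactly if all $j$ vertices belong to $S_k(G')$, and these choices have weight $r_k^j/j!+o(1)$. Summing over $j$ as before proves \eqref{ident}.
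\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stop}]
On $\A$, there is $k\le K:=\lceil1/\delta\rceil$ such that $D:=T_{k+1}\setminus T_k$ has at most $\delta n$ elements. Hence, for some deterministic $k$, this and the conclusion of Lemma \ref{l:res} hold on an event of probability at least $\P(\A)/(2K)$. Fix a graph $G$ in this event, and put $b:=c-r_k$.

We first show that the set $W$ of vertices outside $S_k\cup T_{k+1}$ is large. Each vertex of $T_k\setminus S_k$ sends an arc of $P_k$ whose reverse is not in $P_k$. Such an arc ends outside $T_k$. A vertex receives at most one such arc unless it is in $S_k$, and then at most two. Therefore,
$$|T_k\setminus S_k|\le|W|+2|S_k\setminus T_k|+|D| .$$
By Lemma \ref{l:res}, $2p|S_k\setminus T_k|\le1-e^{-b}+O(\delta)$. Since $p|W|+p|T_k\setminus S_k|=b+O(\delta)$, we obtain $2p|W|\ge b-1+e^{-b}-O(\delta)$. So $|W|\ge\eta n$ for small $\delta$, where $\eta>0$ depends only on $c$.

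Now we sprinkle. Join each $v\in D$ to a vertex $w(v)\in W$ that is not yet its neighbor. There are at least $\eta n-2$ choices, since $v$ has at most two neighbors outside $S_k$. In the new graph $G'$, put
$$P:=P_k,\qquad Q:=Q_k\cup\{(v,w(v))\colon v\in D\cap S_k\}.$$
Each vertex of $D$ now has three incoming arcs outside $Q$. Thus, the vertices with exactly two such arcs are precisely those of $T_k$, and $\mathsf N(Q)=P$. Clearly, $\mathsf R(P)=Q$. So $(P,Q)$ is a stable labeling of $G'$. It has $\rho=r_k$ and $|\rho_+-r_k^+|\le c\delta$, so its profile lies in $\K_\delta$.

The graphs $G'$ obtained from $G$ have total probability at least
$$(p(\eta n-2))^{|D|}\P(G)\ge e^{-O(\delta)n}\P(G).$$
Conversely, $G$ is recovered from $(G',P,Q)$ by naming $D$ and, at each $v\in D$, one of its three incoming arcs outside $Q$. This leaves at most $\sum_{j\le\delta n}\binom nj3^j=e^{O(\delta\log(1/\delta))n}$ possibilities.
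\end{proof}

\begin{proof}[Proof of Lemma \ref{l:count}]
There are polynomially many profiles, so we fix one. Below, we record $p$ times the logarithm of each factor, up to an error $o(1)$ that is uniform in the profile.

Choosing the six classes gives $c\log c-\sum x\log x$. The edges with labels $(+,+)$ pair up $A/p$ half-edges. The other forced edges match two sets of $B/p$ half-edges. Each forced edge is present with probability $p$. Every saturated vertex and every vertex of class $\tau_0$ has two interchangeable half-edges. Together, the forced edges contribute
$$\frac A2(\log A-1)+B(\log B-1)-(\rho+\tau_0)\log2 .$$

Let $U$ be the set of the $b/p$ unsaturated vertices. The labels of an unforced edge are determined by the classes, since an arc on it is labeled $-$ exactly if it leaves a saturated vertex. The number of incoming labels $0$ on unforced edges at a vertex is thus its number of unforced edges to $U$. This imposes three conditions on disjoint sets of pairs:
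\begin{enumerate}
\item A vertex of class $\rho_+$ has no unforced edge to $U$. This gives $-\rho_+b$.
\item A vertex of class $\rho_0$ has at least one. This gives $\rho_0\log(1-e^{-b})$.
\item The unforced edges inside $U$ form a graph on the core, with degrees at least two in class $\gamma_1$ and at least three in class $\gamma_0$.
\end{enumerate}
Put $q:=p/(1-p)$. The third event has probability $e^{-b^2/(2p)+O(1)}$ times the sum of $q^{e(C)}$ over the admissible graphs $C$. Counting pairings of half-edges, this sum is at most
$$\sum_{M\text{ even}}(M-1)!!\,q^{M/2}\,[u^M]f_2(u)^{\gamma_1/p}f_3(u)^{\gamma_0/p}\le\E\Big[f_2(\sqrt q|N|)^{\gamma_1/p}f_3(\sqrt q|N|)^{\gamma_0/p}\Big],$$
where $N$ is standard normal. Laplace's method gives the supremum in the definition of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:var}]
On $\K_0$, the four terms $-\rho_+\log\rho_+-\rho_0\log\rho_0-\rho_+b+\rho_0\log(1-e^{-b})$ add up to $-\rho\log\rho$. So we maximize
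\begin{align*}
&c\log c-\rho\log(2\rho)-\tau_1\log\tau_1-\tau_0\log(2\tau_0)-\gamma_1\log\frac{\gamma_1}{f_2(u)}-\gamma_0\log\frac{\gamma_0}{f_3(u)}\\
&\qquad+\frac A2(\log A-1)+B(\log B-1)-\frac{b^2+u^2}2
\end{align*}
over $u>0$, $\rho\le1/2$ and nonnegative class sizes. Here, $A=2\rho e^{-b}+\tau_1$, and the constraints are
$$\tau_1+\tau_0+\gamma_1+\gamma_0=b=c-\rho,\qquad B=\tau_1+2\tau_0=2\rho(1-e^{-b})+\gamma_1 .$$
By \eqref{corepos}, the maximum is attained. Fix a maximizer.

\emph{Step 1: all variables are positive.} Since $0\le2\rho(1-e^{-b})<b$, there is a feasible point with the same $\rho$ and $u$ in which $\tau_1,\tau_0,\gamma_1,\gamma_0$ are positive. Move a fraction $\e$ of the way towards it. Each vanishing class gains its target value times $\e\log(1/\e)$.

The only losses of this order occur if $A=0$ or $B=0$, and both imply $\rho=0$. If $A=0$, the loss is half of the gain from $\tau_1$. If $B=0$, the additional loss equals the gain from $\gamma_1$, and $\tau_1=\tau_0=0$. The net gain is therefore positive whenever a class vanishes. So all four classes are positive. Then also $\rho>0$, because $-\rho\log\rho$ has infinite slope at zero.

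\emph{Step 2: the Lagrange conditions.} Put $a:=\sqrt A$. Write the multipliers of the two constraints as $1+\log\lambda$ and $\log\ta$, and put $s:=B/\ta$. Stationarity in the four classes and in $u$ gives
$$\tau_1=\lambda as,\qquad\tau_0=\lambda s^2/2,\qquad\gamma_1=\lambda\ta f_2(u),\qquad\gamma_0=\lambda f_3(u),$$
\begin{equation}\label{equ}
u=\lambda\big(\ta(e^u-1)+f_2(u)\big).
\end{equation}
Let $z:=2\rho e^{-b}/a^2$. The formulas for $A$ and $B$ become
\begin{equation}\label{eqa}
a=za+\lambda s,\qquad\ta=\lambda(a+s).
\end{equation}
So $z<1$ and $\ta/a=1+\lambda-z$. Combining \eqref{equ} with the two constraints yields
\begin{align}
\ta(s-u)&=2\rho(1-e^{-b})-\lambda\ta^2(e^u-1),\label{eqs}\\
b-u&=\lambda\big(as-\ta u+(s^2-u^2)/2\big).\label{eqb}
\end{align}
The derivative of the Lagrangian in $\rho$ is
$$\Theta=\log(\lambda/z)-\theta\log(\ta/a),\qquad\text{where }\theta:=2(1+\rho)e^{-b}-2<1 .$$
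Maximality requires $\Theta\ge0$, with equality if $\rho<1/2$. If $\lambda\ne z$, then $\ta/a=1+\lambda-z$ lies strictly between $1$ and $\lambda/z$. Hence, $\Theta$ has the sign of $\lambda-z$. We conclude that $\lambda\ge z$ and $\ta\ge a$, with equality if $\rho<1/2$. In particular, $\lambda\ta^2\ge za^2=2\rho e^{-b}$.

\emph{Step 3: we have $s\le u$.} Suppose that $s>u$. By \eqref{eqs}, $\ta(s-u)\le2\rho(1-e^{u-b})$. This forces $b>u$, and then $\ta(s-u)\le b-u$. On the other hand, \eqref{eqb} and \eqref{eqa} give
$$b-u\le\lambda(s-u)\big(a+(s+u)/2\big)<\ta(s-u),$$
a contradiction.

\emph{Step 4: identification.} By Steps 2 and 3, $\ta\le\lambda(\ta+u)$. Using \eqref{eqs}, then \eqref{equ} and Lemma \ref{l:ineq}, we get
$$2\rho\le za^2+\lambda\ta^2(e^u-1)\le\lambda\ta^2e^u\le\lambda^2\ta(\ta+u)e^u<1 .$$
Thus, $\rho<1/2$, so that $\lambda=z$, $\ta=a$ and $2\rho=\lambda a^2e^b$. Now \eqref{eqs} and \eqref{eqb} read
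$$u-s=\lambda a(e^u-e^b),\qquad u-b=\lambda(u-s)\big(a+(s+u)/2\big).$$
If $s<u$, then $u>b$ and $u-b\le\lambda^2a(a+u)e^u(u-b)$. This contradicts Lemma \ref{l:ineq}. So $s=u=b$, and \eqref{equ} and \eqref{eqa} show that $(a,b,\lambda,\rho)$ satisfies \eqref{fix}. By Lemma \ref{l:par}, these are the parameters associated with $c$.

Finally, we insert the class sizes, together with $A=a^2$ and $B=ab$. The terms containing $\log a$ and $\log b$ cancel, and the maximum equals
$$c\log(c/\lambda)-\rho b-a^2/2-ab-b^2=c\Psi(c).\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. The longest path in a random graph. \emph{Combinatorica}, 1:1--12, 1981.
\bibitem{Ald} D.~Aldous. The $\zeta(2)$ limit in the random assignment problem. \emph{Random Structures Algorithms}, 18:381--418, 2001.
\bibitem{AK} Y.~Alon and M.~Krivelevich. Random graph's Hamiltonicity is strongly tied to its minimum degree. \emph{Electron. J. Combin.}, 27, 2020.
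\bibitem{AEKP} M.~Anastos, J.~Erde, M.~Kang, and V.~Pfenninger. The law of the circumference of sparse binomial random graphs. arXiv:2503.14336, 2025.
\bibitem{AF} M.~Anastos and A.~Frieze. A scaling limit for the length of the longest cycle in a sparse random graph. \emph{J. Combin. Theory Ser. B}, 148:184--208, 2021.
\bibitem{Bol} B.~Bollob\'as. The evolution of sparse graphs. In \emph{Graph Theory and Combinatorics}, pages 35--57. Academic Press, 1984.
\bibitem{BFF} B.~Bollob\'as, T.~I. Fenner, and A.~M. Frieze. Hamilton cycles in random graphs of minimal degree at least $k$. In \emph{A Tribute to Paul Erd\H{o}s}. Cambridge University Press, 1990.
\bibitem{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields}, 163:149--222, 2015.
\bibitem{BLS} C.~Bordenave, M.~Lelarge, and J.~Salez. Matchings on infinite graphs. \emph{Probab. Theory Related Fields}, 157:183--208, 2013.
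\bibitem{GSXY} J.~Gaudio, C.~Sandon, J.~Xu, and D.~Yang. ``All-something-nothing'' phase transitions in planted $k$-factor recovery. Preprint, 2025.
\bibitem{HJT} C.~Hirsch, B.~Jahnel, and A.~T\'obi\'as. Lower large deviations for geometric functionals. \emph{Electron. Commun. Probab.}, 25, 2020.
\bibitem{HW} C.~Hirsch and D.~Willhalm. Lower large deviations for geometric functionals in sparse, critical and dense regimes. arXiv preprint, 2023.
\bibitem{KaS} R.~M. Karp and M.~Sipser. Maximum matchings in sparse random graphs. In \emph{Proc. 22nd FOCS}, pages 364--375, 1981.
\bibitem{KSz} J.~Koml\'os and E.~Szemer\'edi. Limit distribution for the existence of Hamiltonian cycles in a random graph. \emph{Discrete Math.}, 43:55--63, 1983.
\bibitem{Riv} O.~Rivoire. The cavity method for large deviations. \emph{J. Stat. Mech.}, P07004, 2005.
\bibitem{Sal} J.~Salez. The cavity method for counting spanning subgraphs subject to local constraints. arXiv preprint, 2011.
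\bibitem{SZ} G.~Sicuro and L.~Zdeborov\'a. The planted $k$-factor problem. \emph{J. Phys. A}, 54, 2021.
\bibitem{Sin} D.~Singer. Stable orbits and bifurcation of maps of the interval. \emph{SIAM J. Appl. Math.}, 35:260--267, 1978.
\end{thebibliography}

\end{document}
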